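\documentclass{amsart}

\title{A shorter reduction for $R(5,5) \leq 46$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}

\begin{document}

\begin{abstract}
We simplify the proof by Angeltveit and McKay that $R(5,5)\le 46$.
A weighted double count replaces their case analysis, eliminates two
computer-assisted lemmas, and makes one of their five families of gluing
computations unnecessary.
Their census of dense Ramsey graphs and most of their gluing computations
are still required, and are quoted rather than reproved.
\end{abstract}

\maketitle

\section{Introduction}
Write $\cR(s,t,n)$ for the set of graphs of order $n$, up to isomorphism,
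that have neither an $s$-clique nor an independent $t$-set. The Ramsey number
$R(s,t)$ is the least $n$ for which this set is empty; known values and bounds
are collected in \cite{Ra94}. Our subject is the following result of
Angeltveit and McKay \cite{AnMc26}.

\begin{theorem}\label{t:main}
$R(5,5)\le 46$.
\end{theorem}

Exoo \cite{Ex89} showed that $R(5,5)\ge 43$. McKay and Radziszowski proved
$R(4,5)=25$ in \cite{McRa95} and $R(5,5)\le 49$ in \cite{McRa97}, and
Angeltveit and McKay reached $48$ in \cite{AnMc18}.

The only proof of Theorem~\ref{t:main} known to us is the one in
\cite{AnMc26}. It has three stages: a census of dense graphs in $\cR(4,5,n)$
for $21\le n\le 24$; a reduction, showing that certain pairs of these graphs
must appear as neighbourhoods of adjacent vertices in a counterexample or its
complement; and a gluing computation that excludes those pairs.

We give a simpler proof of the reduction, with a stronger conclusion.
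The original argument \cite[Proposition 5.3]{AnMc26} is a nested case analysis.
It relies on two computer-assisted lemmas \cite[Lemmas 5.1 and 5.2]{AnMc26},
which enumerate parts of $\cR(5,4,17)$, $\cR(5,4,16)$ and $\cR(5,5,21)$.
We use none of these three results. Given $R(4,5)=25$ and four maximum edge
counts from the census, our reduction can be checked entirely by hand.

This falls short of a proof of Theorem~\ref{t:main} independent of
\cite{AnMc26}. The census and the gluing account for nearly all the computer
time in that paper, and we have neither replaced nor rerun them.
What we take from them is stated in \eqref{e:max} and
Proposition~\ref{p:computed}.

For a graph $F$ we write $\bar F$ for the complement and $e(F)$ for the number
of edges. The \textit{neighbourhood} $F_v^+$ of a vertex $v$ is the subgraph
induced by its neighbours. Its order is $d(v)$, and $d_U(v)$ is the number of
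neighbours of $v$ in a set $U$. A restriction on the number of edges is
indicated as in $\cR(4,5,21,e=107)$.

\section{Outline of the method}
Suppose $F\in\cR(5,5,46)$. Following \cite{AnMc26}, we give a vertex positive
weight when its neighbourhood is unusually dense. Goodman's identity
\cite{Go59} forces the total weights in $F$ and $\bar F$ to add up to at least
$46$, apart from a small correction. On the other hand, if $F$ escapes the
gluing computation then its vertices of positive weight span a sparse subgraph.

To exploit this sparseness we count the edges leaving an independent $4$-set.
This is the idea behind Fajtlowicz's bound $\alpha\ge 2n/(\Delta+\omega+1)$
on the independence number in terms of the order, maximum degree and clique
number \cite{Fa78}. A weighted version handles all the kinds of dense
neighbourhood together, and bounds the total weight in $F$ by $24$.
Near equality it produces $4$-cliques, and counting the edges leaving such a
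clique lowers the bound to $22$. This second count is a slight refinement of an
inclusion-exclusion argument in \cite[Section 5]{AnMc26}.

\section{Neighbourhoods with many edges}\label{s:dense}
As $R(4,5)=25$, all degrees in a graph $F\in\cR(5,5,46)$ lie between $21$
and~$24$. Let $E(4,5,n)$ be the largest number of edges of a graph in
$\cR(4,5,n)$. The following table quotes these numbers from the census
\cite[Section 3]{AnMc26} and defines thresholds $\tau(n)$.
\begin{equation}\label{e:max}
\begin{array}{c|cccc}
 n & 21 & 22 & 23 & 24\\ \hline
 E(4,5,n) & 107 & 114 & 122 & 132\\
 \tau(n) & 107 & 112 & 118 & 126
\end{array}
\end{equation}
For $21\le n\le 24$, the \textit{surplus} of $G\in\cR(4,5,n)$ is
$e(G)-\tau(n)$. Thus the surplus is at most $6$, it can equal $6$ only if
$n=24$, and it can be positive only if $n\ge 22$.

Let $S_1$, $S_2$ and $S_3$ consist of the graphs of surplus $1$, surplus $2$
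and surplus at least~$3$, respectively, and put
\[
 D=\cR(4,5,21,e=107),\qquad E=S_1\cup S_2\cup S_3\cup D.
\]
A vertex $v$ of $F$ has \textit{type} $S_1$ if $F_v^+\in S_1$, and likewise
for the other sets. Let $s(v)$ and $\bar s(v)$ be the surpluses of the
neighbourhoods of $v$ in $F$ and in $\bar F$.

\begin{lemma}\label{l:goodman}
If $F\in\cR(5,5,46)$ then $\sum_{v\in V(F)}\bigl(s(v)+\bar s(v)\bigr)=46$.
\end{lemma}

\begin{proof}
We use Goodman's argument. A triple that is neither a clique nor independent
has exactly two members that are adjacent to just one of the other two. Hence
there are $\frac12\sum_v d(v)(45-d(v))$ such triples. Counting each remaining
triple once at each of its vertices gives
\[
 \sum_v \bigl(e(F_v^+)+e((\bar F)_v^+)\bigr)
 =\sum_v\Bigl(\tbinom{45}{2}-\tfrac32\, d(v)(45-d(v))\Bigr).
\]
The summand on the right is $231=\tau(22)+\tau(23)+1$ if $d(v)\in\{22,23\}$,
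and $234=\tau(21)+\tau(24)+1$ if $d(v)\in\{21,24\}$.
\end{proof}

\section{Some double counting}\label{s:count}
Call $F\in\cR(5,5,46)$ \textit{clean} if it satisfies the following conditions.
\begin{enumerate}
 \item No vertex of type $S_3$ has a neighbour of type $E$.
 \item No two vertices of type $S_2$ are adjacent.
 \item Each vertex of type $S_2$ has at most $4$ neighbours of type $E$.
 \item Each vertex of type $S_1$ has at most $7$ neighbours of type $E$.
\end{enumerate}
Our goal is Proposition~\ref{p:reduction}, which says that $F$ and $\bar F$
cannot both be clean.

Fix a clean graph $F$. Let $X$ be the set of vertices with $s(v)>0$; each of
them has degree at least $22$ in $F$. Give $v\in X$ the \textit{weight}
$w(v)=\min(s(v),5)$, and set
\[
 W=\sum_{v\in X}w(v),\qquad J=\{v\in X: w(v)\ge 2\}.
\]
By (1) and (2), $J$ is independent, so $|J|\le 4$. A \textit{base} is an
independent $4$-set $I$ with $J\subseteq I\subseteq X$.

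\begin{lemma}\label{l:base}
If $W\ge 21$ then a base exists.
\end{lemma}

\begin{proof}
Say that a vertex of $X$ covers itself and its neighbours in $X$.
If $I$ is independent and $J\subseteq I\subseteq X$, then all vertices of
$X\setminus I$ have weight $1$. So each $u\in I$ covers weight at most $8$,
and at most $6$ if $u\in J$.

If $|J|=4$ then $J$ is a base. If $|J|=3$ then $J$ covers weight at most $18$,
and we add an uncovered vertex. If $|J|\le 2$, add uncovered vertices one at a
time until there are two vertices. This pair leaves at least $21-16=5$ vertices
uncovered. They do not form a clique, so we can add two non-adjacent ones.
\end{proof}

Now let $U=X\cup Z$, where $Z$ is a set of vertices of type $D$. (We will take
$Z=\emptyset$ except at the very end of the section.) Given a base $I$ and
$u\in I$, let $Q_u$ consist of $u$ and those vertices of $U\setminus I$ whose
only neighbour in $I$ is $u$. The sets $Q_u$ are disjoint. Each is a clique,
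since two non-adjacent members would form an independent $5$-set with
$I\setminus\{u\}$. In particular $|Q_u|\le 4$. Define
\[
 c(u)=2w(u)+d_U(u)+|Q_u|-1.
\]
Conditions (4), (3) and (1) give
\begin{equation}\label{e:cost}
\begin{aligned}
 c(u)&\le 2+7+3=12 &&\text{if } w(u)=1,\\
 c(u)&\le 4+4+3=11 &&\text{if } w(u)=2,\\
 c(u)&=2w(u)\le 10 &&\text{if } w(u)\ge 3.
\end{aligned}
\end{equation}
Note that $c(u)=12$ forces $w(u)=1$, $d_U(u)=7$ and $|Q_u|=4$.

\begin{lemma}\label{l:indep}
Let $I$ be a base, and let $r$ be the number of vertices of $U$ with at least
three neighbours in $I$. Then
\[
 2(W+|Z|)+r\le\sum_{u\in I}c(u).
\]
\end{lemma}

\begin{proof}
Since $F$ has no independent $5$-set, every vertex of $U\setminus I$ has a
neighbour in $I$. Exactly $\sum_{u\in I}(|Q_u|-1)$ of them have only one.
Therefore
\[
 \sum_{u\in I}d_U(u)\ge 2|U\setminus I|-\sum_{u\in I}(|Q_u|-1)+r.
\]
Now substitute $|U\setminus I|=W+|Z|-\sum_{u\in I}w(u)$, which holds because
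$J\subseteq I$.
\end{proof}

\begin{lemma}\label{l:clique}
Let $Q\subseteq X$ be a $4$-clique, and let $t$ be the number of vertices of
$U\setminus Q$ with three neighbours in $Q$. Then
\[
 2|U|+t\le 16+\sum_{q\in Q}d_U(q)\le 44.
\]
\end{lemma}

\begin{proof}
No vertex has four neighbours in $Q$. The common neighbours of a triangle in
$Q$ form an independent set that includes the fourth vertex of $Q$, so at most
three of them lie outside $Q$. Hence at most $12-t$ vertices outside $U$ have
three neighbours in $Q$. Counting the edges from $Q$ to $V(F)\setminus U$,
we get
\[
 4\cdot 22-\sum_{q\in Q}d_U(q)\le 2(46-|U|)+12-t.
\]
This is the first inequality, and the second follows from $d_U(q)\le 7$.
\end{proof}

\begin{lemma}\label{l:22}
Every clean graph has $W\le 22$.
\end{lemma}

\begin{proof}
Suppose $W\ge 23$, and take $U=X$. By Lemmas \ref{l:base} and~\ref{l:indep}
there is a base, and every base $I$ satisfies
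\begin{equation}\label{e:tight}
 46+r\le 2W+r\le\sum_{u\in I}c(u).
\end{equation}
Some $c(u)$ must equal $12$, so $X$ contains a $4$-clique.
Lemma~\ref{l:clique} then gives $|X|\le 22$, and hence $J\ne\emptyset$.

We claim that a vertex $u$ of weight $2$ lies in no $4$-clique within $X$.
Indeed, by \eqref{e:cost} and \eqref{e:tight}, $J$ has at most one other member,
and that member also has weight~$2$. Thus $|X|\ge 21$, and
Lemma~\ref{l:clique} applied to a $4$-clique through $u$ would give
$42\le 16+4+3\cdot 7=41$.

It follows that $c(u)\le 10$ for all $u\in J$, whichever base is used.
So equality holds throughout \eqref{e:tight}. More precisely, $J$ is a single
vertex $u$, $W=23$, and \emph{for every base} we have $r=0$, $c(u)=10$, and
$c(a)=12$ for the other three members $a$. In particular $w(u)$ is $2$ or $5$.

Fix a base $I$, and choose $a\in I\setminus\{u\}$ with no neighbour in $X$ in
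common with~$u$. If $w(u)=5$, any $a$ will do. If $w(u)=2$ then $d_X(u)=4$ and
$|Q_u|=3$, so just two neighbours of $u$ in $X$ have another neighbour in $I$.
As $r=0$, they rule out at most two of the three choices for $a$.

The seven neighbours of $a$ in $X$ contain no independent triple. For such a
triple would form a base with $u$, and $a$ would have three neighbours in that
base, contrary to $r=0$. Every graph of order $7$ without an independent triple
contains two triangles sharing an edge; this is the classical value
$R(K_3,K_4-e)=7$ \cite{ChHa72}. The shared edge together with $a$ is a triangle
$T\subseteq X$ with two common neighbours $x,y\in X$, both distinct from $u$
and not adjacent to it. Also $x$ and $y$ are non-adjacent, as $F$ has no
$5$-clique.

If $w(u)=2$ then $|X|=22$. Lemma~\ref{l:clique} applies to $T\cup\{x\}$ with
$t\ge 1$, and gives $45\le 44$.

If $w(u)=5$ then $|X|=19$. The independent triple $\{u,x,y\}$ has at most
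$0+7+7-3=11$ neighbours in $X$, so at least $19-3-11=5$ other vertices are
adjacent to none of $u,x,y$. Two of these are non-adjacent, and they complete an
independent $5$-set. Both cases are therefore impossible.
\end{proof}

\begin{prop}\label{p:reduction}
There is no $F\in\cR(5,5,46)$ such that $F$ and $\bar F$ are both clean.
\end{prop}

\begin{proof}
Suppose both are clean, with total weights $W$ and $\bar W$. Call a vertex $v$
\textit{special} if $\{s(v),\bar s(v)\}=\{0,6\}$, and let $k$ be the number of
special vertices. By \eqref{e:max}, if one of $s(v),\bar s(v)$ is $6$ then the
other is at most $0$. So $s(v)+\bar s(v)$ exceeds the contribution of $v$ to
$W+\bar W$ only when $v$ is special, and then by~$1$.
Lemma~\ref{l:goodman} gives
\begin{equation}\label{e:total}
 W+\bar W+k\ge 46,
\end{equation}
and so $k\ge 2$ by Lemma~\ref{l:22}.

A special vertex has type $S_3$ in one of $F,\bar F$ and type $D$ in the other.
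If two special vertices had different types in $F$, then condition (1) would
fail in whichever of $F,\bar F$ joins them. By symmetry we may assume that
they all have type $D$ in $F$, and weight $5$ in $\bar F$.

They are then independent in $\bar F$, so $k\le 4$. Moreover $\bar W\le 24-k$.
This is clear if $\bar W\le 20$, and otherwise Lemmas \ref{l:base}
and~\ref{l:indep} applied to $\bar F$ give $2\bar W\le 10k+12(4-k)$.
Hence $W\ge 22$ by \eqref{e:total}.

Finally, choose a base $I$ of $F$ and let $Z$ consist of two special vertices.
Lemma~\ref{l:indep} gives $\sum_{u\in I}c(u)\ge 48$, so $c(u)=12$ for all
$u\in I$. Thus $J=\emptyset$, $|U|=W+2\ge 24$, and the sets $Q_u$ are four
disjoint $4$-cliques. One of them avoids $Z$, and so lies in $X$.
But then $|U|\le 22$ by Lemma~\ref{l:clique}, a contradiction.
\end{proof}

\section{The gluings that remain}\label{s:glue}
We adopt the terminology of \cite{AnMc26}. A \textit{pointed graph} is a graph
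with a distinguished vertex. Say that a pair of pointed graphs \textit{occurs}
in $F$ if its members are isomorphic to $(F_b^+,a)$ and $(F_a^+,b)$ for some
edge $ab$ of $F$. For a set $S$ of graphs, $P(S)$ is the set of all pointed
graphs $(G,a)$ with $G\in S$. The subset $P_j(S)$ is formed in the same way,
except that $j-1$ chosen vertices of each $G$ are not used as the distinguished
vertex. The next theorem holds however these vertices are chosen.

\begin{theorem}\label{t:list}
If $F\in\cR(5,5,46)$, then a pair from one of the following sets occurs in $F$
or in $\bar F$:
\begin{enumerate}
 \item $P(S_3)\times P(E)$;
 \item $P(S_2)\times P(S_2)$;
 \item $P_5(S_2)\times P(E)$;
 \item $P_8(S_1)\times P(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{p:reduction}, one of conditions (1)--(4) of
Section~\ref{s:count} fails in $F$ or $\bar F$. This gives a pair from the set
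with the same number. For (3) and (4), note that if $b$ has at least $j$
neighbours of type $E$, then one of them is not among the $j-1$ omitted
vertices of the neighbourhood of $b$.
\end{proof}

Our set $E$ is the set of the same name in \cite{AnMc26}. There it is
partitioned into $D$ and the three sets
\begin{align*}
 E_1&=\cR(4,5,24,e\ge 127)\cup\cR(4,5,23,e\ge 121),\\
 E_2&=\cR(4,5,23,e=120)\cup\cR(4,5,22,e=114),\\
 E_3'&=\cR(4,5,23,e=119)\cup\cR(4,5,22,e=113).
\end{align*}
(In that paper $D$ is called $D_3$ and $E_3'$ is called $E_3\setminus D_3$.)
We quote the outcome of the first four families of gluings, with the omitted
vertices chosen as they were there. It was obtained by two independent
computations.

\begin{prop}[Angeltveit and McKay {\cite[Sections 6 and 7]{AnMc26}}]
\label{p:computed}
No pair from
\[
 P(E_1)\times P(E),\quad P(E_2)\times P(E_2),\quad
 P_5(E_2)\times P(E)\quad\text{or}\quad P_8(E_3')\times P(E)
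\]
occurs in a graph in $\cR(5,5,46)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $S_3\subseteq E_1$, $S_2\subseteq E_1\cup E_2$ and
$S_1\subseteq E_1\cup E_3'$. Omit the same vertices as in \cite{AnMc26} for
graphs in $E_2\cup E_3'$, and arbitrary ones for graphs in $E_1$. Then every
pair in Theorem~\ref{t:list} is, up to the order of its members, excluded by
Proposition~\ref{p:computed}. Since $\cR(5,5,46)$ is closed under
complementation, it is empty.
\end{proof}

\section{Conclusions}
The passage from the census to the gluing list now needs no computer, and the
list is shorter. The fifth family of \cite[Theorem 5.4]{AnMc26}, namely
$P_8(D)\times P(E\setminus D)$, has been dropped. Also, by the counts in
\cite[Section 3]{AnMc26}, the number of graphs that must be glued at every
vertex to all of $P(E)$ falls from $|E_1|=4{,}549$ to $|S_3|=305$; the others
move to the less demanding classes $S_1$ and $S_2$.

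The largest family, $P_8(E_3')\times P(E)$, is still needed in full, so we do
not claim a large saving in computer time. Removing it would take more than the
counts used here. For example, \eqref{e:max} and Lemma~\ref{l:goodman} are
consistent with a $23$-regular graph in which every vertex has type $E_3'$ in
exactly one of $F$ and $\bar F$, and we do not know how to exclude such a graph
without gluing.

\begin{thebibliography}{9}

\bibitem{AnMc18}
V.~Angeltveit and B.~D. McKay.
$R(5,5)\le 48$.
\textit{J. Graph Theory}, 89(1):5--13, 2018.

\bibitem{AnMc26}
V.~Angeltveit and B.~D. McKay.
$R(5,5)\le 46$.
\textit{J. Graph Theory}, 2026. doi:10.1002/jgt.70029.
Numbered references are to arXiv:2409.15709.

\bibitem{ChHa72}
V.~Chv\'atal and F.~Harary.
Generalized Ramsey theory for graphs. III. Small off-diagonal numbers.
\textit{Pacific J. Math.}, 41(2):335--345, 1972.

\bibitem{Ex89}
G.~Exoo.
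A lower bound for $R(5,5)$.
\textit{J. Graph Theory}, 13(1):97--98, 1989.

\bibitem{Fa78}
S.~Fajtlowicz.
On the size of independent sets in graphs.
\textit{Congr. Numer.}, 21:269--274, 1978.

\bibitem{Go59}
A.~W. Goodman.
On sets of acquaintances and strangers at any party.
\textit{Amer. Math. Monthly}, 66:778--783, 1959.

\bibitem{McRa95}
B.~D. McKay and S.~P. Radziszowski.
$R(4,5)=25$.
\textit{J. Graph Theory}, 19(3):309--322, 1995.

\bibitem{McRa97}
B.~D. McKay and S.~P. Radziszowski.
Subgraph counting identities and Ramsey numbers.
\textit{J. Combin. Theory Ser. B}, 69(2):193--209, 1997.

\bibitem{Ra94}
S.~P. Radziszowski.
Small Ramsey numbers.
\textit{Electron. J. Combin.}, Dynamic Survey DS1.

\end{thebibliography}

\end{document}
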